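\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[top=1.4in,bottom=1.3in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\Sl}{\mathscr{S}_f}
\newcommand{\Osr}{\mathbb{O}_{\mathrm{sreg}}}
\newcommand{\Obar}{\overline{\mathbb{O}}_{\mathrm{sreg}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

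\title[On the associated variety of $L_{-2}(G_2)$]
{On the associated variety of $L_{-2}(G_2)$: a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arakawa, Dai, Fasquel, Li and Moreau
that the associated variety of the simple affine vertex algebra $L_{-2}(G_2)$
is the closure of the subregular nilpotent orbit.
A count of dimensions in conformal weight two shows that the subregular
Drinfeld--Sokolov reduction of $L_{-2}(G_2)$ is one-dimensional.
The proof needs no formula for a singular vector, no operator product
expansion between generators of the $\W$-algebra and no orbifold theory,
and it can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

This article is about the simple affine vertex algebra $L_{-2}(G_2)$ and its
associated variety $X_{L_{-2}(G_2)}$, which is a closed cone in the Lie algebra
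$G_2$, stable under the adjoint group.

At admissible levels, the associated varieties of simple affine vertex algebras
were determined by Arakawa \cite{Ara15}. The level $-2$ is not admissible for
$G_2$. It is of interest because $L_{-2}(G_2)$ is the orbifold of
$L_{-2}(D_4)$ by the symmetric group $\mathfrak{S}_3$ \cite{AP}, and because
it comes from a four-dimensional superconformal field theory of rank one;
see \cite{ADFLM} for this background.

\subsection{Main results}
Let $\Osr$ be the subregular nilpotent orbit of $G_2$. Our purpose is to give
a simpler proof of the following theorem, conjectured by Fasquel
\cite{Fas-OPE} and proved by Arakawa, Dai, Fasquel, Li and Moreau
\cite[Theorem~A]{ADFLM}.

\begin{mainthm}
\label{Th:main}
One has $X_{L_{-2}(G_2)}=\Obar$. In particular, $L_{-2}(G_2)$ is quasi-lisse.
\end{mainthm}

As in \cite{ADFLM}, it is deduced from a statement on the Drinfeld--Sokolov
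reduction $H^0_{DS,f}$, which is where the difficulty lies.

\begin{mainthm}
\label{Th:reduction}
If $f\in\Osr$, then $H^0_{DS,f}(L_{-2}(G_2))\cong\C$.
\end{mainthm}

Here is the argument for Theorem~\ref{Th:reduction}. Ten terms of the Jantzen
sum formula show that there is a nonzero homomorphism $\phi$ from the Weyl
module of highest weight $4\varpi_1$ to the maximal ideal of $V^{-2}(G_2)$.
Apply the reduction functor, which is exact, and look at conformal weight two.
The Weyl module gives a space of dimension $5$, and $V^{-2}(G_2)$ gives a space
of dimension $3$. The Sugawara formula shows that $\ker\phi$, whatever it is,
gives a space of dimension at most $2$. Since
\[
5-2=3,
\]
the reduction of $\phi$ is surjective in weight two. Thus the conformal vector
of $H^0_{DS,f}(L_{-2}(G_2))$ is zero, and only the vacuum survives.

The results we quote are general ones, valid for every simple Lie algebra and
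every non-critical level: the sum formula for vacuum modules \cite{GK}, and the
basic properties of the reduction functor \cite{KW,Ara15}. They are stated in
Section~\ref{Sec:Pre}. Nothing from \cite{ADFLM} is used. That paper also has
results on the modules over $L_{-2}(G_2)$ and $L_{-2}(B_3)$, which we do not
revisit.

\subsection{Connections with earlier work}
The proof in \cite{ADFLM} starts from a singular vector with $385$ terms,
obtained by computer. The images of this vector and of one of its descendants
in the subregular $\W$-algebra are then identified, and the operator product
expansions computed in \cite{Fas-OPE} show that they generate the maximal ideal.
The count above replaces these three steps.

A second proof can be assembled from a recent theorem of Riesen \cite{Rie},
which gives $X_{V^\Gamma}\cong X_V/\Gamma$ for a finite group $\Gamma$ of graded
automorphisms of a simple, strongly finitely generated vertex algebra
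$V=\C\vac\oplus V_1\oplus V_2\oplus\cdots$. That theorem rests on a uniform
bound for derivatives of $n$-point functions. To apply it here one also needs
the equality $L_{-2}(G_2)=L_{-2}(D_4)^{\mathfrak{S}_3}$ \cite{AP}, the
associated variety of $L_{-2}(D_4)$ \cite{AM}, and the image in $G_2$ of the
minimal orbit closure of $D_4$ \cite{LS}. Our proof uses none of these four
results.

Several parts of our approach are borrowed. Reading off an associated variety
from a one-dimensional reduction is a method of Arakawa and Moreau \cite{AM}.
The geometric Lemma~\ref{Lem:cone} is a variant of an argument from Fasquel's
thesis \cite{Fas-thesis}, also used in \cite{ADFLM}. The sum formula was used to
find the weights of the lowest singular vectors by Jiang and Song \cite{JS} in
the simply-laced types; see also \cite{JW} for types $B$ and $C$, and
\cite{Max} for the weights of generators of the maximal ideal in all types.
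The closest work in method is that of Adamovi\'c, Dai and Sun \cite{ADS}. For
other affine vertex algebras, they locate relations in the reduction of the
maximal ideal with the Jantzen filtration, and identify them with invariant
forms and vertex products. For $L_{-2}(G_2)$ they quote \cite{ADFLM}.
What we add is that in this case the relations need not be identified at all,
because a bound on $\ker\phi$ forces them to fill the space of weight two.

\subsection{Organization of the paper}
Section~\ref{Sec:Pre} sets up the notation and states the quoted results.
In Section~\ref{Sec:sing} we show that $\phi$ exists.
Theorems~\ref{Th:reduction} and~\ref{Th:main} are proved in
Section~\ref{Sec:assoc}.

\medskip
\noindent
The ground field is $\C$, and varieties carry the Zariski topology.

\section{Preliminaries}
\label{Sec:Pre}

Let $\g$ be the simple Lie algebra of type $G_2$, with adjoint group $G$, root
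system $\Delta$ and dual Coxeter number $h^\vee=4$. The invariant form $(-|-)$
is normalized so that long roots have squared length $2$; short roots then have
squared length $2/3$. The simple root $\alpha_1$ is short, and $(a,b)$ denotes
the weight $a\varpi_1+b\varpi_2$. Thus $\rho=(1,1)$. The positive roots are as
follows.
\[
\begin{array}{c|ccc|ccc}
 & \multicolumn{3}{c|}{\text{short}} & \multicolumn{3}{c}{\text{long}}\\
\alpha & \alpha_1 & \alpha_3 & \alpha_4 & \alpha_2 & \alpha_5 & \theta\\ \hline
\text{coordinates} & (2,-1) & (-1,1) & (1,0) & (-3,2) & (3,-1) & (0,1)\\
\langle (a,b),\alpha^\vee\rangle & a & a+3b & 2a+3b & b & a+b & a+2b\\
\langle \rho,\alpha^\vee\rangle & 1 & 4 & 5 & 1 & 2 & 3
\end{array}
\]
For a dominant integral weight $\lam$, let $E_\lam$ be the simple $\g$-module of
highest weight $\lam$. Its dimension is $D(\lam+\rho)$, where $D$ is Weyl's
polynomial
\[
D(a,b)=\tfrac{1}{120}\,ab(a+b)(a+2b)(a+3b)(2a+3b).
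\]
We write $[E:E_\lam]$ for the multiplicity of $E_\lam$ in a finite-dimensional
$\g$-module $E$.

\subsection{Weyl modules and the sum formula}
Let $\affg=\g[t,t^{-1}]\oplus\C K$. All $\affg$-modules have level $k=-2$, so
that $k+h^\vee=2$. Let $\Cat$ be the category of smooth $\affg$-modules of the
form $M=\bigoplus_{n\in\Z_{\geqslant0}}M_n$, where $M_n$ is finite-dimensional
and the Sugawara operator $L_0$ acts on it by $n$. This category is closed
under subquotients. For any graded space we put $\ch M=\sum_n(\dim M_n)q^n$.

The Weyl module of highest weight $\lam=(a,b)$ is
$V(\lam)=U(\affg)\otimes_{U(\g[t]\oplus\C K)}E_\lam$, where $t\g[t]$ acts on
$E_\lam$ by zero. The operator $L_0$ acts on $E_\lam\subset V(\lam)$ by
\begin{equation}
\label{eq:h}
h_\lam=\frac{(\lam|\lam+2\rho)}{2(k+h^\vee)}=\frac{a^2+3ab+3b^2+5a+9b}{6}.
\end{equation}
Let $P$ be the set of dominant integral weights $\lam$ with $h_\lam\in\Z$, so
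that $V(\lam)\in\Cat$ for $\lam\in P$. The following standard observation will
be used twice.

\begin{lem}
\label{Lem:bottom}
Let $M\in\Cat$ satisfy $M_m=0$ for all $m<n$. Any embedding of $\g$-modules
$E_\lam\hookrightarrow M_n$ extends to a homomorphism $V(\lam)\to M$, and
$h_\lam=n$.
\end{lem}

\begin{proof}
The extension exists because $t\g[t]$ lowers the degree and so kills $M_n$.
It commutes with $L_0$, whence $h_\lam=n$.
\end{proof}

The module $V=V(0)$ is the universal affine vertex algebra $V^{-2}(G_2)$. Let
$N$ be its maximal proper submodule, so that $L=V/N$ is $L_{-2}(G_2)$.

\begin{thm}[{Jantzen sum formula, \cite[Sections 2 and 3]{GK}}]
\label{Th:sum}
There is a chain of submodules $N=N^1\supset N^2\supset\cdots$ such that
\[
\sum_{i\geqslant1}\ch N^i=\ch V\cdot\sum_{(\alpha,n,r)}D(\rho+r\alpha)\,q^{rn},
\]
where the sum is over all $\alpha\in\Delta$ and $n,r\in\Z_{\geqslant1}$ with
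\begin{equation}
\label{eq:KK}
r=\frac{2n(k+h^\vee)}{(\alpha|\alpha)}-\langle\rho,\alpha^\vee\rangle .
\end{equation}
\end{thm}

The formula is usually written for full characters, as in
\cite[(3.2) and (3.3)]{JS}. There the pair formed by $r$ and the affine root
$n\delta-\alpha$ contributes Weyl's character expression for the weight
$r\alpha$. Evaluating this expression at the identity gives $D(\rho+r\alpha)$.

\subsection{Associated variety}
The associated variety $X_U$ of a vertex algebra $U$ is the reduced spectrum of
Zhu's algebra $U/C_2(U)$ \cite{Ara12}. We identify $\g^*$ with $\g$, so that
$X_L$ is a closed $G$-stable cone in $\g$.

The following facts on nilpotent orbits can be found in \cite{CM}. The nilpotent
cone $\Nil$ of $\g$ is irreducible of dimension $12$. It is the union of the
dense regular orbit and of $\Obar$, which has dimension $10$. There is an
$\mathfrak{sl}_2$-triple $(e,h,f)$ with $f\in\Osr$, $\alpha_1(h)=0$ and
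$\alpha_2(h)=2$. We fix it and set $x=h/2=\theta^\vee$. The nonzero eigenspaces
$\g_j$ of $\operatorname{ad}x$ have dimensions
\begin{equation}
\label{eq:dims}
\dim\g_0=\dim\g_{\pm1}=4,\qquad \dim\g_{\pm2}=1 .
\end{equation}
The Slodowy slice $\Sl=f+\g^e$ is an affine subspace of codimension $10$ in
$\g$. It is stable under the $\C^*$-action $y\mapsto z^2\operatorname{Ad}(z^h)y$,
and $f$ is its only fixed point.

\subsection{Affine $\W$-algebras}
We recall the reduction functor of \cite{KRW,KW}. Choose a basis
$u_1,\dots,u_5$ of $\g_1\oplus\g_2$ with $u_i\in\g_{j_i}$. Let $F$ be the vertex
superalgebra of charged fermions $\varphi_i,\varphi^i$, of conformal weights
$1-j_i,\ j_i$ and cohomological degrees $-1,\ 1$ respectively. For $M\in\Cat$,
the space $M\otimes F$ carries the BRST differential $Q$, and its cohomology is
$H^\bullet_{DS,f}(M)$. We abbreviate $H^0_{DS,f}(M)$ to $H(M)$.

The differential commutes with $L_0^{\W}=L_0-x(0)+L_0^F$, where $L_0^F$ is the
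conformal weight operator of $F$. Let $H(M)_j$ be the eigenspace of $L_0^{\W}$
for the eigenvalue $j$. The vertex algebra $\W=H(V)$ is the universal
$\W$-algebra $\W^{-2}(G_2,f)$. As the level is not critical, it has a conformal
vector $\omega\in\W_2$, and $\omega_{(1)}=L_0^{\W}$.

\begin{thm}[{\cite[Theorems 4.15 and 4.21]{Ara15}}]
\label{Th:Ara}
\leavevmode
\begin{enumerate}
\item[(i)] For $M\in\Cat$ and $i\neq0$, one has $H^i_{DS,f}(M)=0$. Hence $H$ is
exact on $\Cat$.
\item[(ii)] One has $X_{H(L)}\cong X_L\cap\Sl$.
\end{enumerate}
\end{thm}

We also need the usual splitting of the BRST complex, due to de Boer and Tjin
\cite{dBT} and to Kac and Wakimoto \cite{KW}. For $u\in\g_j$, let $J^u$ be the
modified current of \cite[Section~2]{KW}. It has conformal weight $1-j$, and it
is the sum of the current $u$ and of a linear combination of the fields
${:}\varphi_i\varphi^l{:}$. Moreover $Q\varphi_i=J^{u_i}+(f|u_i)\vac$. Put
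\[
B^+=\operatorname{span}\{\varphi_i,\ Q\varphi_i\},\qquad
B^-=\operatorname{span}\{\varphi^i,\ J^u\colon u\in\g_{\leqslant0}\}.
\]

\begin{prop}[{\cite[Sections 2 and 4]{KW}}]
\label{Pro:KW}
Each of the spaces $B^\pm\oplus\C\vac$ is closed under the $n$-th products with
$n\geqslant0$. The vertex subalgebras $C^\pm$ of $V\otimes F$ generated by
$B^\pm$ are stable under $Q$, and $H^\bullet(C^+,Q)=\C\vac$.
\end{prop}

\section{On the maximal ideal of $V^{-2}(G_2)$}
\label{Sec:sing}

In this section we recover the existence of the singular vector of
\cite[Theorem~3.1]{ADFLM}, without computing it.

\begin{prop}
\label{Pro:sing}
One has $N_n=0$ for $n\leqslant5$, and there is a nonzero homomorphism
$\phi\colon V(4\varpi_1)\to N$.
\end{prop}

\begin{proof}
Condition \eqref{eq:KK} reads $r=2n-\langle\rho,\alpha^\vee\rangle$ if $\alpha$
is long, and $r=6n-\langle\rho,\alpha^\vee\rangle$ if $\alpha$ is short. If
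$n\geqslant3$, then $r\geqslant3$. So the solutions with $rn\leqslant6$ have
$n\leqslant2$, and they are the ten listed in Table~\ref{Tab:sum}.

\begin{table}[htb]
\[
\begin{array}{|c|c|c|c|c|r|}
\hline
rn & \alpha & n & r & \rho+r\alpha & D(\rho+r\alpha)\\ \hline
1 & \alpha_4  & 1 & 1 & (2,1)   & 7\\
1 & \alpha_2  & 1 & 1 & (-2,3)  & -7\\ \hline
2 & \theta    & 2 & 1 & (1,2)   & 14\\
2 & \alpha_3  & 1 & 2 & (-1,3)  & -14\\ \hline
3 & -\alpha_2 & 1 & 3 & (10,-5) & 0\\ \hline
4 & -\alpha_5 & 1 & 4 & (-11,5) & 77\\
4 & \alpha_5  & 2 & 2 & (7,-1)  & -77\\ \hline
5 & \alpha_1  & 1 & 5 & (11,-4) & 77\\
5 & -\theta   & 1 & 5 & (1,-4)  & -77\\ \hline
6 & \alpha_2  & 2 & 3 & (-8,7)  & 182\\ \hline
\end{array}
\]
\caption{The terms of the sum formula up to degree six}
\label{Tab:sum}
\end{table}

Theorem~\ref{Th:sum} therefore gives $\sum_i\ch N^i=182\,q^6+O(q^7)$. Since
$N^1=N$ contains every $N^i$, we get $N_n=0$ for $n\leqslant5$, and $N_6\neq0$.

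Let $E_\lam$, with $\lam=(a,b)$, be a simple $\g$-submodule of $N_6$. By
Lemma~\ref{Lem:bottom} there is a nonzero homomorphism $V(\lam)\to N$, and
$h_\lam=6$. By \eqref{eq:h} this forces $b\leqslant2$, and for $b=0,1,2$ it
reads $a(a+5)=36$, $a(a+8)=24$, $a(a+11)=6$ respectively. The only solution is
$\lam=(4,0)$.
\end{proof}

\section{Associated variety of $L_{-2}(G_2)$}
\label{Sec:assoc}

We begin with the lowest weight space of the reduction of a Weyl module. For
$\lam=(a,b)\in P$, define the integer
\begin{equation}
\label{eq:d}
d_\lam=h_\lam-\lam(x)=h_\lam-a-2b=\frac{a(a-1)+3b(a+b-1)}{6}.
\end{equation}
The next lemma is a well-known application of the Euler--Poincar\'e principle
(see \cite{KRW}, and \cite{AF} in the principal case). We include a proof.

\begin{lem}
\label{Lem:Weyl}
For $\lam=(a,b)\in P$, one has
\[
\ch H(V(\lam))=\frac{\tr_{E_\lam}q^{\,h_\lam-x}}
{\prod_{n\geqslant1}(1-q^{n+1})^3(1-q^{n+2})}
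=(a+1)\,q^{d_\lam}+O(q^{d_\lam+1}).
\]
In particular, $\ch\W=1+3q^2+O(q^3)$.
\end{lem}

\begin{proof}
By Proposition~\ref{Pro:KW}, the modes $y_{(n)}$ with $y\in B^\pm$ and $n<0$ span
a Lie superalgebra. Let $U^\pm$ be its enveloping algebra, and identify $E_\lam$
with $E_\lam\otimes\vac$. The action map
\begin{equation}
\label{eq:PBW}
U^+\otimes U^-\otimes E_\lam\longrightarrow V(\lam)\otimes F
\end{equation}
is bijective. Indeed, the negative modes of the fermions generate $F$ freely,
and for the PBW filtration of $V(\lam)$ the operators $J^u_{(n)}$ and $u(n)$,
$n<0$, have the same symbol.

The non-negative modes of $B^-$ preserve $E_\lam$, so $C^-_\lam=U^-E_\lam$ is the
$C^-$-submodule generated by $E_\lam$. It is a subcomplex, because $C^-$ is one
and $Qv=\sum_i\varphi^i_{(-1)}u_iv$ for $v\in E_\lam$. Next, $U^+$ with the
differential $[Q,-]$ is isomorphic to the complex $C^+$. Thus \eqref{eq:PBW} is
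an isomorphism of graded complexes $C^+\otimes C^-_\lam\cong V(\lam)\otimes F$,
and the K\"unneth formula gives
$H^\bullet_{DS,f}(V(\lam))=H^\bullet(C^-_\lam)$.

The operator $L_0^{\W}$ acts on $E_\lam$ as $h_\lam-x$. For $n\geqslant1$, the
even mode $J^u_{(-n)}$ with $u\in\g_{-j}$ raises it by $n+j$, and the odd mode
$\varphi^i_{(-n)}$ raises it by $n+j_i-1$. These numbers are positive, so the
eigenspaces in $C^-_\lam$ are finite-dimensional. By Theorem~\ref{Th:Ara}\,(i),
$\ch H(V(\lam))$ is the graded Euler characteristic of $C^-_\lam$. By
\eqref{eq:dims}, this equals
\[
\tr_{E_\lam}q^{\,h_\lam-x}\cdot\prod_{n\geqslant1}
\frac{(1-q^n)^4(1-q^{n+1})}{(1-q^n)^4(1-q^{n+1})^4(1-q^{n+2})},
\]
which proves the first equality. For the second, recall that $\alpha_1(x)=0$ and
$\alpha_2(x)=1$. So the largest eigenvalue of $x$ on $E_\lam$ is $\lam(x)$, and
its eigenspace is the $\alpha_1$-string through the highest weight vector, of
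dimension $a+1$.
\end{proof}

Few Weyl modules contribute to conformal weight at most two. By \eqref{eq:d},
the number $6d_\lam$ equals $a(a-1)$, $a(a+2)$, $(a+2)(a+3)$ for $b=0,1,2$
respectively, and it is at least $18$ for $b\geqslant3$. Hence the weights
$\lam\in P$ with $d_\lam\leqslant2$ are those of Table~\ref{Tab:weights}.

\begin{table}[htb]
\[
\begin{array}{|c|ccc|cc|cc|}
\hline
\lam   & (0,0) & (1,0) & (0,1) & (3,0) & (0,2) & (4,0) & (1,2)\\ \hline
d_\lam & 0 & 0 & 0 & 1 & 1 & 2 & 2\\
h_\lam & 0 & 1 & 2 & 4 & 5 & 6 & 7\\ \hline
\end{array}
\]
\caption{The weights $\lam\in P$ with $d_\lam\leqslant2$}
\label{Tab:weights}
\end{table}

The following estimate allows us to bound the reduction of a module whose
structure is not known.

\begin{lem}
\label{Lem:bound}
For $M\in\Cat$ and $j\in\Z$, one has
\[
\dim H(M)_j\leqslant\sum_{\lam\in P,\ d_\lam\leqslant j}
[M_{h_\lam}:E_\lam]\,\dim H(V(\lam))_j .
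\]
\end{lem}

\begin{proof}
Let $M^{(n)}$ be the submodule generated by $M_0,\dots,M_n$, and put
$M^{(-1)}=0$. The module $M^{(n)}/M^{(n-1)}$ vanishes in degrees less than $n$.
It is generated by its component of degree $n$, which is a quotient of $M_n$. By
Lemma~\ref{Lem:bottom}, it is thus a quotient of
\[
\bigoplus_{\lam\in P,\ h_\lam=n}V(\lam)^{\oplus[M_n:E_\lam]} .
\]
Since $H$ is exact, the spaces $H(M^{(n)})$ form an increasing filtration of
$H(M)$, whose $n$-th subquotient is a quotient of the reduction of this direct
sum. The filtration is exhaustive, as every cocycle of $M\otimes F$ lies in some
$M^{(n)}\otimes F$. Now sum over $n$, and note that $H(V(\lam))_j=0$ for
$d_\lam>j$ by Lemma~\ref{Lem:Weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:reduction}]
By exactness, $H(L)$ is the quotient vertex algebra $\W/H(N)$.

\smallskip
\emph{Weight zero.} The weights $\lam\in P$ with $d_\lam\leqslant0$ have
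$h_\lam\leqslant2$ by Table~\ref{Tab:weights}, and $N$ vanishes in these degrees
by Proposition~\ref{Pro:sing}. Lemma~\ref{Lem:bound} gives $H(N)_0=0$. Hence
$H(L)_0=\W_0=\C$.

\smallskip
\emph{Weight two.} Let $M$ be the kernel of the homomorphism
$\phi\colon V(4\varpi_1)\to N$ of Proposition~\ref{Pro:sing}. The lowest
component $V(4\varpi_1)_6=E_{(4,0)}$ is a simple $\g$-module which generates
$V(4\varpi_1)$, and $\phi\neq0$. So $M_n=0$ for $n\leqslant6$. By
Table~\ref{Tab:weights}, only $\lam=(1,2)$ can contribute to the bound of
Lemma~\ref{Lem:bound} for $H(M)_2$.

Now $M_7\subset V(4\varpi_1)_7\cong\g\otimes E_{(4,0)}$. Recall that
$[E\otimes E_\mu:E_\lam]$ is at most the multiplicity of the weight $\lam-\mu$ in
$E$. As $(1,2)-(4,0)=\alpha_2$ has multiplicity one in $\g$, we get
$[M_7:E_{(1,2)}]\leqslant1$. Lemmas~\ref{Lem:Weyl} and~\ref{Lem:bound} then give
\[
\dim H(V(4\varpi_1))_2=5,\qquad
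\dim H(M)_2\leqslant\dim H(V(\varpi_1+2\varpi_2))_2=2 .
\]
From the exact sequence $0\to H(M)\to H(V(4\varpi_1))\to H(N)$ we obtain
\[
\dim H(N)_2\geqslant5-2=3=\dim\W_2 .
\]
Hence $H(L)_2=0$.

\smallskip
In particular, the image of $\omega$ in $H(L)$ is zero. So the grading operator
$\omega_{(1)}$ vanishes on $H(L)$, and $H(L)=H(L)_0=\C$.
\end{proof}

It remains to pass from the slice to the whole variety.

\begin{lem}
\label{Lem:cone}
If $X\subset\g$ is a closed $G$-stable cone with $X\cap\Sl=\{f\}$, then
$X=\Obar$.
\end{lem}

\begin{proof}
Since $\Sl$ is cut out by ten equations, every irreducible closed subset $Z$ of
$X$ containing $f$ satisfies
\begin{equation}
\label{eq:ten}
\dim Z\leqslant10+\dim(Z\cap\Sl)=10 .
\end{equation}
In particular $\Nil\not\subset X$, so $X$ does not meet the regular nilpotent
orbit. As $f\in X$, it follows that $X\cap\Nil=\Obar$.

Suppose that some $y\in X$ is not nilpotent. Its semisimple part $s\neq0$ lies in
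$\overline{G.y}$, so $X$ contains the irreducible variety
$Z=\overline{G.\C s}$. The centralizer of $s$ is a proper Levi subalgebra, of
dimension at most $4$. So the closed orbit $G.s\subsetneq Z$ has dimension at
least $10$, and $\dim Z\geqslant11$. The adjoint quotient map
$\g\to\g/\!/G$ sends $Z$ into a curve, namely the closure of the image of $\C s$.
Its fibre $Z\cap\Nil$, which contains $0$, therefore has dimension at least
$\dim Z-1\geqslant10$. Being closed in $\Obar$, this fibre is all of $\Obar$.
Thus $f\in Z$, contrary to \eqref{eq:ten}. So $X\subset\Nil$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
By Theorem~\ref{Th:reduction} and Theorem~\ref{Th:Ara}\,(ii), the intersection
$X_L\cap\Sl$ is a single point. The $\C^*$-action on $\Sl$ preserves this
intersection, because $X_L$ is a $G$-stable cone. So the point is $f$, and
Lemma~\ref{Lem:cone} gives $X_L=\Obar$.
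\end{proof}

\begin{rem}
It is shown in \cite{ADFLM} that $\phi$ maps onto $N$. We did not need this: the
proofs above apply unchanged to $V/I$ for any submodule $I$ with
$\operatorname{im}\phi\subset I\subset N$.
\end{rem}

\end{document}
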